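\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\US}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{\operatorname{HD}}

\begin{document}

\title[Probabilistic universality]{A short proof of Probabilistic
Universality for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubich and Martens proved that most small pieces of the Cantor attractor
of a strongly dissipative infinitely renormalizable H\'enon-like map have
the shape of the corresponding one-dimensional pieces, up to an
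exponentially small error. We derive their theorem from the convergence of
renormalization, using only the chain rule and Taylor's formula. The key is
an identity which prevents the renormalization coordinate changes from
contracting horizontal vectors faster than exponentially. The proof also
gives Probabilistic Rigidity, and shows that the Hausdorff dimension of the
attractor itself is universal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Feigenbaum \cite{F1} and Coullet and Tresser \cite{CT} discovered that
unimodal maps at the accumulation of period doubling share one small scale
geometry. In the plane this is no longer so. De Carvalho, Lyubich and
Martens \cite{CLM} showed that the renormalizations of a strongly
dissipative H\'enon-like map converge to the one-dimensional fixed point
$f_*$, and yet its Cantor attractor is not smoothly conjugate to that of
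$f_*$. Typically the attractor does not even have bounded geometry
\cite{HLM}. Lyubich and Martens \cite{LM} then proved that these defects
are rare with respect to the invariant measure. The purpose of this paper
is to give a short proof of their theorem.

Here is the setting; details are in \S\ref{prelim}. Let $I=[-1,1]$, and let
$$
F(x,y)=(f(x)-\eps(x,y),\,x)
$$
be an infinitely renormalizable analytic H\'enon-like map of $B=I\times I$,
with $\eps$ small. Its Cantor attractor $\OO_F$ is covered by $2^n$ pieces
$B_w$ of level $n$, labelled by the words $w\in\{c,v\}^n$. The invariant
measure $\mu$ gives each of them mass $2^{-n}$. The piece $B_w$ contains two
pieces $B_{wc},B_{wv}$ of the next level. The attractor $\OO_*$ of $f_*$ is
covered in the same way by intervals $I_w$, and matching the labels defines
a conjugacy $h:\OO_F\to\OO_*$.

A piece $B_w$ has {\it $\epsilon$-precision} if one similarity of the plane
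brings $B_w$, $B_{wc}$, $B_{wv}$ within Hausdorff distance $\epsilon|I_w|$
of $I_w$, $I_{wc}$, $I_{wv}$ respectively. Let $\US_n(\epsilon)$ be the
union of the pieces of level $n$ with $\epsilon$-precision.

\begin{thm}[Probabilistic Universality, \cite{LM}]\label{main}
For every strongly dissipative infinitely renormalizable H\'enon-like map
there is $\theta<1$ such that
$$
\mu(\US_n(\theta^n))\ge 1-\theta^n,\qquad n\ge1.
$$
\end{thm}

The variant of this statement in terms of sticks, \cite[\S7.1]{LM}, is
proved along with it in \S\ref{conv}. Our description of the good pieces
also leads quickly to the next two theorems. We write $\HD$ for Hausdorff
dimension, $\HD(\mu)=\inf\{\HD(X):\mu(X)=1\}$, and $\mu_*$ for the
invariant measure on $\OO_*$.

\begin{thm}[Probabilistic Rigidity]\label{rigid}
For every small $\delta>0$ there are $\beta>0$, independent of $F$, and
compact sets $X_1\subset X_2\subset\dots\subset\OO_F$ with $\mu(X_N)\to1$,
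such that
\begin{enumerate}
\item $h^{-1}:h(X_N)\to X_N$ extends to a $C^{1+\beta}$ embedding of a
finite union of intervals into the plane;
\item $\OO_F\setminus\bigcup X_N$ and its image under $h$ have Hausdorff
dimension at most $\delta$.
\end{enumerate}
\end{thm}

\begin{thm}\label{dim}
$\HD(\mu)=\HD(\mu_*)$ and $\HD(\OO_F)=\HD(\OO_*)$.
\end{thm}

Rigidity on sets of large measure, smooth curves through these sets, and
the equality $\HD(\mu)=\HD(\mu_*)$ are due to Lyubich and Martens. Part (2)
of Theorem \ref{rigid} and the equality $\HD(\OO_F)=\HD(\OO_*)$ are not in
\cite{LM}, and we have not seen them elsewhere. For the value
$\HD(\OO_*)=0.538\ldots$ see \cite{P}.

\medskip

The proof in \cite{LM}, the only earlier one known to us, follows the
modulus, thickness and scaling ratios of a piece from scale to scale,
through a one-dimensional, a pushing-up and a brute-force regime. It relies
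on the sharp asymptotics of the renormalizations and of the tilt of the
coordinate changes in terms of the average Jacobian, and it counts the good
pieces by means of a controlled random walk. None of this is needed here.
From \cite{CLM} we take only the construction of the pieces and the
convergence of renormalization. No result of \cite{LM} is used.

Some ingredients are borrowed. A piece is selected by asking for a letter
$c$ in a window of its word. This is one of the two conditions in
\cite[\S9]{LM}, where the window lies near the end of the word; ours lies
near the beginning. Section \ref{scaling} is the classical one-dimensional
argument that exponential convergence gives equal scalings, see
\cite[Ch.~VI]{MS}, and its recursion also appears in \cite[Lemma 3.6]{LM}.
The step that replaces the pushing-up machinery is Lemma \ref{key}, which
may be viewed as an infinitesimal relative of the H\"older geometry found
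in \cite{CLM}. For a different approach to the regularity of these
attractors, through Pesin theory, see \cite{CLPY}, \cite{Y}.

\section{Outline}

The piece $B_w$ is the image of $B$ under a composition $\psi_w$ of $n$
coordinate changes, one for each letter. Cut the word just after a letter
$c$ in position $m$, where $m$ is a small fraction of $n$:
$$
w=\alpha\omega,\qquad \alpha=w_1\dots w_m,\qquad w_m=c .
$$
All but an exponentially small proportion of the words can be cut in this
way.

The tail $\omega$ involves only renormalizations that are exponentially
close to the fixed point. On the $x$-coordinate it therefore acts as in
dimension one (\S\ref{scaling}), and it produces a set of width
$O(2^{m-n})$. The letter $c$ then erases the $y$-coordinate, up to a
super-exponentially small error. It remains to apply $\psi_\alpha$ to a
horizontal segment of length $O(2^{m-n})$. This map has bounded second
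derivative, and its horizontal derivative is at least of order $L^{-m}$,
with $L$ universal (\S\ref{sticks}). As $m/n$ is small, it is almost affine
on the segment (\S\ref{univ}).

The effects that destroy rigidity all take place inside $\psi_\alpha$. We
never have to describe them, because the segment is too short to feel them.

\section{Preliminaries}\label{prelim}

We identify $\R^2$ with $\C$, so the maps $z\mapsto p+\xi z$, $\xi\neq0$,
are similarities, and error terms may be complex. Constants in $O(\cdot)$
and $\asymp$, and the meaning of ``large'', may depend on $F$, but never on
levels, words or points. {\it Universal} means independent of $F$. Let
$W=\{c,v\}$.

\subsection{One-dimensional maps}
Normalize the period doubling fixed point $f_*:I\to I$ so that its critical
value is $1$ and $f_*(1)=-1$. Its first renormalization cycle consists of
two disjoint intervals, $I_c\ni-1$, which contains the critical point, and
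$I_v\ni1$, on which $|f_*'|>1$. Let $u_c:I\to I_c$ be the decreasing affine
bijection. Its slope is $-\sigma$, where $\sigma=0.39\ldots<1/2$. Put
$$
u_v=(f_*|I_v)^{-1}\circ u_c,\qquad
u_w=u_{w_1}\circ\dots\circ u_{w_n},\qquad I_w=u_w(I).
$$
The $I_w$, $w\in W^n$, form the $n^{th}$ renormalization cycle of $f_*$,
and their endpoints lie in $\OO_*$. This is the standard presentation of
$\OO_*$, see \cite{F2}, \cite{CLM}.

There is a universal $L>2$ with $1/L\le|u_a'|\le\sigma$ for $a\in W$. By
the chain rule, $u_w''/u_w'$ is bounded by a geometric series. Hence, for
$w\in W^n$ and $t,t_0\in I$,
\begin{gather}
|u_w'|\asymp|I_w|,\qquad L^{-n}\le|I_w|\le2^{1-n},\label{size}\\
u_w(t)=u_w(t_0)+u_w'(t_0)\,\big[\,t-t_0+O(|t-t_0|^2)\,\big].\label{taylor}
\end{gather}
In particular $I_{wc}$, $I_{wv}$ and the gap between them have lengths
comparable to $|I_w|$.

\subsection{H\'enon renormalization}
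As in \cite{LM}, $F$ belongs to the class $\mathcal I_\Omega(\bar\eps)$ of
\cite{CLM}. Thus $f$ is unimodal with a non-degenerate critical point, $f$
and $\eps$ extend holomorphically to a neighborhood $\Omega$ of $B$, on
which $|\eps|\le\bar\eps$, the number $\bar\eps$ is sufficiently small, and
all the renormalizations
$$
F_k(x,y)=(\phi_k(x,y),\,x),\qquad F_0=F,
$$
are defined. They are given by \cite[\S3.5]{CLM}
\begin{equation}\label{ren}
F_k=H_k\circ F_{k-1}^2\circ\psi^k_v,\qquad
H_k(x,y)=\big(\lambda_k^{-1}(\phi_{k-1}(x,y)),\,\lambda_k^{-1}(y)\big).
\end{equation}
Here $\lambda_k$ is the decreasing affine map from $I$ onto the
renormalization interval around the critical point, and $\psi^k_v$ is the
inverse branch of $H_k$ on the side of the critical value. Let
$\psi^k_c=F_{k-1}\circ\psi^k_v$. Explicitly,
\begin{equation}\label{branches}
\psi^k_v(x,y)=(g_k(x,y),\,\lambda_k(y)),\qquad
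\psi^k_c(x,y)=(\lambda_k(x),\,g_k(x,y)),
\end{equation}
where $g_k$ solves
\begin{equation}\label{implicit}
\phi_{k-1}(g_k(x,y),\,\lambda_k(y))=\lambda_k(x).
\end{equation}
For the fixed point $F_*(x,y)=(f_*(x),x)$ these maps are
$$
\psi^*_v(x,y)=(u_v(x),u_c(y)),\qquad \psi^*_c(x,y)=(u_c(x),u_v(x)).
$$
For $w\in W^n$ let
$\psi_w=\psi^1_{w_1}\circ\dots\circ\psi^n_{w_n}$ and $B_w=\psi_w(B)$.
The following is all that we quote about H\'enon-like maps.

\begin{thm}[{\cite[Theorem 4.1 and \S5]{CLM}}]\label{input}
\
\begin{enumerate}
\item There is a universal $\rho<1$ such that
$\phi_k(x,y)=f_k(x)-\eps_k(x,y)$, with $f_k-f_*=O(\rho^k)$ and
$\eps_k=O(\bar\eps^{2^k})$ on a fixed complex neighborhood of $B$.
Correspondingly, $\lambda_k-u_c=O(\rho^k)$ on $I$.
\item The maps $\psi^k_a$ send $B$ into $B$. The pieces of each level are
disjoint, and $F$ acts as the adding machine on the Cantor set
$\OO_F=\bigcap_n\bigcup_{w\in W^n}B_w$. Its invariant measure satisfies
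$\mu(B_w)=2^{-n}$ for $w\in W^n$.
\end{enumerate}
\end{thm}

\subsection{Analytical properties of the coordinate changes}
Since $f_*'\ne0$ on $I_v$, Cauchy's estimates and the Implicit Function
Theorem applied to (\ref{implicit}) give
\begin{equation}\label{close}
\|\psi^k_a-\psi^*_a\|_{C^2(B)}=O(\rho^k),\qquad
\di_yg_k=O(\eta_k),\quad\text{where }\eta_k=\bar\eps^{2^{k-1}}.
\end{equation}
In the maximum norm $\|D\psi^*_a\|\le\sigma$, so $\|D\psi^k_a\|\le1/2$ for
large $k$. By the chain rule, for $w\in W^n$,
\begin{equation}\label{upper}
\|D\psi_w\|=O(2^{-n}),\qquad
\|D^2\psi_w\|=O\Big(\sum_{k=1}^n2^{-k}4^{k-n}\Big)=O(1).
\end{equation}

\section{Sticks}\label{sticks}

The Jacobian of $\psi_\alpha$, $\alpha\in W^m$, can be super-exponentially
small in $m$. Horizontal vectors never undergo this contraction.

\begin{lem}\label{key}
If the universal constant $L$ is large enough, then
$|\di_x\psi_\alpha|^{-1}=O(L^m)$ on $B$, for every $\alpha\in W^m$.
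\end{lem}

\begin{proof}
Let $P^k_c=H_k$ and $P^k_v=H_k\circ F_{k-1}$. For either letter $a$, the
definition (\ref{ren}) can be read as
$$
F_k=P^k_a\circ F_{k-1}\circ\psi^k_a .
$$
By induction,
$$
F_m=P^m_{\alpha_m}\circ\dots\circ P^1_{\alpha_1}\circ F\circ\psi_\alpha .
$$
The maps $P^k_a$ converge in $C^1$ to universal maps, by Theorem
\ref{input}. So we can choose a universal $L$ with $\|DP^k_a\|\le L$ for
all large $k$. The second coordinate of $F_m(x,y)$ is $x$, and therefore
\[
1\le|\di_xF_m|\le O(L^m)\cdot|\di_x\psi_\alpha| . \qedhere
\]
\end{proof}

We fix such an $L$. If $\alpha$ ends with $c$, then $\psi_\alpha$ maps
narrow vertical strips to almost straight segments:

\begin{prop}\label{head}
Let $\alpha\in W^m$ with $\alpha_m=c$, and let $t_0\in I$. There are
$p\in\C$ and $\xi\in\C\setminus\{0\}$ such that, for $(t,y)\in B$,
$$
\psi_\alpha(t,y)=p+\xi\,\big[\,t-t_0+O(L^m|t-t_0|^2+L^m\eta_m)\,\big].
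$$
\end{prop}

\begin{proof}
We have $\di_y\psi^m_c=(0,\di_yg_m)$, so $\di_y\psi_\alpha=O(\eta_m)$ by
(\ref{close}) and (\ref{upper}). Let $p=\psi_\alpha(t_0,0)$ and
$\xi=\di_x\psi_\alpha(t_0,0)$. Taylor's formula and (\ref{upper}) give
$$
\psi_\alpha(t,y)=\psi_\alpha(t,0)+O(\eta_m)
=p+\xi\,(t-t_0)+O(|t-t_0|^2+\eta_m).
$$
Finally, $1/\xi=O(L^m)$ by Lemma \ref{key}.
\end{proof}

\section{Scaling}\label{scaling}

On deep levels the $x$-coordinate follows the one-dimensional model,
whatever the word.

\begin{prop}\label{tail}
Let $m$ be large, $n\ge m$, and $\omega=w_{m+1}\dots w_n$. Let $T(x,y)$ be
the first coordinate of
$\psi^{m+1}_{w_{m+1}}\circ\dots\circ\psi^n_{w_n}(x,y)$. Then, on $B$,
\begin{enumerate}
\item $T(x,y)=u_\omega(x)+O(\rho^m)$;
\item $T(x,y)-T(0,0)=u_\omega(x)-u_\omega(0)+O(\rho^m|I_\omega|+\eta_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U_k(x)$ be the first coordinate of $\psi^k_{w_k}(x,0)$, and
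$U=U_{m+1}\circ\dots\circ U_n$. For $m<k\le n$, the map $U_k:I\to I$ has
$|U_k'|\le1/2$ and is $O(\rho^k)$-close to $u_{w_k}$ in $C^1$. Start from
$x_n=s_n=t_n=x$, $y_n=y$, and define for $k=n,\dots,m+1$
$$
(x_{k-1},y_{k-1})=\psi^k_{w_k}(x_k,y_k),\qquad
s_{k-1}=U_k(s_k),\qquad t_{k-1}=u_{w_k}(t_k).
$$
By (\ref{branches}) and (\ref{close}),
\begin{align*}
|x_{k-1}-s_{k-1}|&\le\tfrac12|x_k-s_k|+O(\eta_k),\\
|s_{k-1}-t_{k-1}|&\le\tfrac12|s_k-t_k|+O(\rho^k).
\end{align*}
Summing, $x_k-s_k=O(\eta_k)$ and $s_k-t_k=O(\rho^k)$. For $k=m$ this gives
(1), and also $T(x,y)=U(x)+O(\eta_m)$. Since $|u_a'|\ge1/L$ and $u_a''$ is
bounded,
$$
\frac{U'(x)}{u_\omega'(x)}
=\prod_{k=m+1}^n\frac{U_k'(s_k)}{u_{w_k}'(t_k)}
=\prod_{k=m+1}^n\big(1+O(\rho^k)\big)=1+O(\rho^m).
$$
Multiply by $u_\omega'$ and integrate from $0$ to $x$. As
$\int_I|u_\omega'|=|I_\omega|$, we obtain (2).
\end{proof}

\section{Universal Sticks}\label{univ}

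Define the universal constant $\delta_0\in(0,1)$ by
$(2L/\rho)^{\delta_0}=2$.

\begin{prop}\label{precision}
Let $n$ be large and $w\in W^n$. Suppose that $w_m=c$ for some $m$ with
$\sqrt n\le m\le\delta_0n$. Then there is a similarity $A_w$ such that for
every finite word $\nu$, possibly empty,
\begin{equation}\label{shape}
A_w(\psi_{w\nu}(x,y))=u_{w\nu}(x)+O(\rho^m|I_w|),\qquad (x,y)\in B.
\end{equation}
Consequently,
\begin{equation}\label{conj}
A_w(z)=h(z)+O(\rho^m|I_w|),\qquad z\in\OO_F\cap B_w.
\end{equation}
\end{prop}

\begin{proof}
Write $w=\alpha\omega$ with $\alpha\in W^m$. Let $\ell=|I_\omega|$ and
$\Delta(x)=u_\omega(x)-u_\omega(0)$, so that $|\Delta|\le\ell$. By
(\ref{size}), the two bounds on $m$ give
\begin{equation}\label{errors}
L^m\ell\le2\,(2L)^m2^{-n}\le2\rho^m,\qquad
\frac{L^m\eta_m}{\ell}\le L^{m^2}\eta_m=O(\rho^m).
\end{equation}
Let $t=T(x,y)$ and $t_0=T(0,0)$. Proposition \ref{tail}(2) now says that
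$t-t_0=\Delta(x)+O(\rho^m\ell)$, and in particular $t-t_0=O(\ell)$. Insert
this into Proposition \ref{head} and use (\ref{errors}):
$$
\psi_w(x,y)=p+\xi\,\big[\,\Delta(x)+O(\rho^m\ell)\,\big].
$$
On the other hand, (\ref{taylor}) for $u_\alpha$, with $\ell=O(\rho^m)$,
gives
$$
u_w(x)=u_w(0)+\xi_*\big[\,\Delta(x)+O(\rho^m\ell)\,\big],
$$
where $\xi_*=u_\alpha'(u_\omega(0))$ and $|\xi_*|\,\ell\asymp|I_w|$. Thus
$$
A_w(z)=u_w(0)+\frac{\xi_*}{\xi}\,(z-p)
$$
satisfies (\ref{shape}) for the empty word.

For general $\nu$, Proposition \ref{tail}(1), with $n$ in place of $m$,
shows that $\psi_{w\nu}(x,y)=\psi_w(x',y')$ with $x'=u_\nu(x)+O(\rho^n)$.
By (\ref{size}), $u_w(x')=u_{w\nu}(x)+O(\rho^n|I_w|)$, and (\ref{shape})
follows. To get (\ref{conj}), let $B_{w\nu}$ shrink to $z$; then $I_{w\nu}$
shrinks to $h(z)$.
\end{proof}

\section{Probabilistic Universality}\label{conv}

Fix $0<\delta\le\delta_0$, and then $\theta$ with
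\begin{equation}\label{theta}
\max\{\rho^{\delta^2},\,2^{-(\delta-\delta^2)}\}<\theta<1 .
\end{equation}
From now on constants may also depend on $\delta$ and $\theta$.

\begin{defn}
A word $w\in W^n$ is {\it good} if $w_m=c$ for some $m$ with
$\delta^2n<m\le\delta n$. Let $\PP_n$ be the union of the pieces $B_w$ with
$w\in W^n$ good.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
A word that is not good has at least $(\delta-\delta^2)n-1$ prescribed
letters. Hence
\begin{equation}\label{measure}
\mu(\PP_n)\ge1-2\cdot2^{-(\delta-\delta^2)n}.
\end{equation}
For large $n$, Proposition \ref{precision} applies to every good word.
Taking for $\nu$ the empty word, $c$ and $v$ in (\ref{shape}), we see that
$B_w$ has $O(\rho^{\delta^2n})$-precision. By (\ref{theta}), there is $n_0$
such that
$$
\PP_n\subset\US_n(\theta^n)\quad\text{and}\quad\mu(\PP_n)\ge1-\theta^n,
\qquad n\ge n_0 .
$$
Finally, every piece $B_w$ has $\frac23$-precision, as one sees by
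shrinking it to a tiny set at the midpoint of $I_w$. So all $n\ge1$ are
covered if $\theta$ is replaced by $\max\{\theta,(2/3)^{1/n_0}\}$.
\end{proof}

In \cite[\S7.1]{LM} precision is measured in a second way. Apply a
similarity so that the smallest rectangle around $\OO_F\cap B_w$ becomes
$[0,1]\times[0,d]$. For $a\in W$ let $\sigma_a$ be the length of the
shortest end portion of this rectangle that contains the image of
$\OO_F\cap B_{wa}$, the two portions lying at opposite ends. Let
$\sigma_a^*$ be the ratio of the vertical sizes of the pieces $B_{wa}$ and
$B_w$ of $F_*$. The piece is {\it $\epsilon$-universal} if the similarity
can be chosen so that $d\le\epsilon$ and $|\sigma_a-\sigma_a^*|\le\epsilon$
for both $a$. Lyubich and Martens show that for large $n$ the
$\theta^n$-universal pieces have measure at least $1-\theta^n$
\cite[Propositions 8.5 and 8.6]{LM}. This follows from (\ref{measure}) and
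the next statement.

\begin{prop}
If $n$ is large and $w\in W^n$ is good, then $B_w$ is $\theta^n$-universal.
\end{prop}

\begin{proof}
The intervals $I_{wc}$, $I_{wv}$ lie at the two ends of $I_w$, and their
endpoints belong to $\OO_*$. So (\ref{conj}) gives $d=O(\rho^m)$ and
$\sigma_a=|I_{wa}|/|I_w|+O(\rho^m)$.

Write $w=v^kc\,w'$ and let $\tilde w=c^kv\,w'$. By the formulas for
$\psi^*_v$ and $\psi^*_c$, the pieces $B_w$, $B_{wa}$ of $F_*$ project to
$I_{\tilde w}$, $I_{\tilde wa}$ on the vertical axis. So
$\sigma_a^*=|I_{\tilde wa}|/|I_{\tilde w}|$. Since $k<m$, the words $w$ and
$\tilde w$ have the same tail $\omega=w_{m+1}\dots w_n$. By (\ref{taylor}),
both $|I_{wa}|/|I_w|$ and $\sigma_a^*$ equal
$|I_{\omega a}|/|I_\omega|+O(|I_\omega|)$, and $|I_\omega|=O(\rho^m)$ by
(\ref{errors}). It remains to note that $\rho^m=o(\theta^n)$.
\end{proof}

\section{Probabilistic Rigidity}

Keep $\delta$ and $\theta$ as in (\ref{theta}). Define the universal
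exponent $\beta\in(0,1)$ by $L^{-\beta}=\theta$, and let
$$
X_N=\OO_F\cap\bigcap_{n\ge N}\PP_n,\qquad X=\bigcup_{N\ge1}X_N .
$$
By (\ref{measure}), $\mu(X_N)=1-O(\theta^N)$.

We use Whitney's Extension Theorem \cite[Ch.~VI, \S2]{St} in the following
form. Let $Y\subset\R$ be compact, and let $\gamma,\zeta:Y\to\C$ satisfy,
for $s,t\in Y$,
\begin{equation}\label{whitney}
\begin{aligned}
\gamma(s)-\gamma(t)-\zeta(t)(s-t)&=O(|s-t|^{1+\beta}),\\
\zeta(s)-\zeta(t)&=O(|s-t|^\beta).
\end{aligned}
\end{equation}
Then $\gamma$ extends to a $C^{1+\beta}$ map $\R\to\C$ whose derivative on
$Y$ is $\zeta$.

\begin{proof}[Proof of Theorem \ref{rigid}]
(1) The sets $X_N$ increase, so we may take $N$ large. In this part
constants may depend on $N$. Let $\gamma=h^{-1}$ and $Y=h(X_N)$. For
$t\in Y$ and $n\ge N$, let $I_n(t)=I_w$ be the interval of level $n$ that
contains $t$, and let $\zeta_n(t)\neq0$ be the complex derivative of
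$A_w^{-1}$. By (\ref{conj}), for $s,s'\in\OO_*\cap I_n(t)$,
\begin{equation}\label{chord}
\gamma(s)-\gamma(s')=\zeta_n(t)\,\big[\,s-s'+O(\theta^n|I_n(t)|)\,\big].
\end{equation}
Apply this on the levels $n$ and $n+1$ to the endpoints of $I_{n+1}(t)$. It
gives $\zeta_{n+1}(t)/\zeta_n(t)=1+O(\theta^n)$. So $\zeta_n$ converges on
$Y$ to a nowhere vanishing function $\zeta$. As $\zeta_N$ takes finitely
many values, the $\zeta_n$ are uniformly bounded and
$\zeta-\zeta_n=O(\theta^n)$.

Let $s\neq t$ in $Y$, and let $n$ be the last level on which they share an
interval. If $n<N$, then $|s-t|$ is bounded below and (\ref{whitney}) is
trivial. If $n\ge N$, then $\zeta_n(s)=\zeta_n(t)$, and the two points are
separated by the gap of $I_n(t)$. Hence $|s-t|\asymp|I_n(t)|\ge L^{-n}$, so
$\theta^n=O(|s-t|^\beta)$, and (\ref{whitney}) follows from (\ref{chord}).

The extension of $\gamma|Y$ is injective on the compact set $Y$, and its
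derivative does not vanish there. It is therefore an embedding on a
neighborhood of $Y$, which can be taken to be a finite union of intervals.

(2) A point of $\OO_F\setminus X$ lies in $\OO_F\setminus\PP_n$ for
infinitely many $n$. The set $\OO_F\setminus\PP_n$ is covered by at most
$2^{\delta^2n}$ pieces of level $\lfloor\delta n\rfloor$, and these have
diameter $O(2^{-\delta n})$ by (\ref{upper}). The series
$\sum_n2^{\delta^2n}2^{-r\delta n}$ converges for every $r>\delta$. Thus
$\HD(\OO_F\setminus X)\le\delta$. By (\ref{size}), the same count applies
to $\OO_*\setminus h(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
The conjugacy $h$ is bi-Lipschitz on each $X_N$, so it preserves the
dimension of every subset of $X$. Since $\mu(X)=1$ and $h$ carries $\mu$ to
$\mu_*$, the first equality follows. By Theorem \ref{rigid}(2),
$$
\max\{\HD(\OO_F),\delta\}=\max\{\HD(X),\delta\}=\max\{\HD(\OO_*),\delta\}.
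$$
Letting $\delta\to0$ gives the second one.
\end{proof}

\section*{Appendix: Open Problems}

\noindent\underline{Problem I:} The rate in (\ref{theta}) comes from crude
bounds. What is the optimal rate in Theorem \ref{main} for large $n$?

\medskip
\noindent\underline{Problem II:} The sets $\OO_F$ and $\OO_*$ have the same
Hausdorff dimension. Is the Hausdorff measure of $\OO_F$ in this dimension
finite?

\section*{Nomenclature}

\begin{tabular}{ll}
$B_w$, $I_w$ & pieces of $F$ and of $f_*$, \S\ref{prelim}\\
$\psi_w$, $u_w$ & their parametrizations, \S\ref{prelim}\\
$\rho$ & rate of convergence of renormalization, Theorem \ref{input}\\
$\eta_k$ & bound on the $y$-dependence on level $k$, (\ref{close})\\
$L$ & bound on horizontal contraction per letter, Lemma \ref{key}\\
$A_w$ & similarity matching $B_w$ with $I_w$, Proposition \ref{precision}\\
$\PP_n$ & union of the good pieces of level $n$, \S\ref{conv}
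\end{tabular}

\end{document}
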